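\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Compression of Two Quantum States:\\ A Level-Splitting Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniform bit is encoded in two quantum states of arbitrary finite dimension,
and the receiver may keep only a $d$-dimensional quantum system and a classical
record. We determine the worst-case effect on the Holevo information up to
absolute constants, simultaneously for all $d$. When the accessible information
is at most $a$, the largest loss is of order
$a\,(d^{-1}\ln(1/a)+\ln\ln(1/a))$. When the Holevo information is at least
$\beta$, the smallest retained fraction is of order
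$\min\{1,d/\ln\ln(1/\beta)\}$ for $d\ge2$, against $1/\ln(1/\beta)$ for $d=1$.
Both orders are achieved by one scheme, which splits the spectrum of the average
state into levels and keeps the coherence between them. The worst-case loss does
not vanish as $d$ grows. We show that a fixed amount of information can be lost
even when the memory has a constant fraction of the original dimension. This
settles a question of Wolff, Christandl, Durhuus, Hirche and Winter on the
compressibility of quantum information about a single classical bit.
\end{abstract}

\section{Introduction}

A classical observation of a variable with few values can always be summarized
briefly. However large the observation is, it can be quantized to an alphabet
whose size depends only on the number of values and on the tolerated loss of
mutual information \cite{HW20}. The worst-case performance of such quantizers is
well understood, both for the additive loss \cite{KT19} and for the retained
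fraction of the information about a bit \cite{BNOP21}. The same questions for a
quantum observation arise in the quantum information bottleneck
\cite{SCKW19,DHW19}, and whenever a receiver has a small quantum memory. The
lossless case is described by the Koashi--Imoto decomposition \cite{KI02}.

Recently, Wolff, Christandl, Durhuus, Hirche and Winter \cite{WCDHW26} used
quantum expanders to show that approximate compression to bounded dimension is
impossible in general. Their examples cover every quantum reference system of
dimension at least two, and every classical reference with at least three
values. They left open the case of one classical bit, that is, of two quantum
states. For this case they gave evidence in the opposite direction: by Jordan's
lemma, two states proportional to projectors can always be compressed.

In this paper, we show that two states cannot always be compressed, and we find
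the order of the worst-case loss for every memory size. Let $\chi$ be the Holevo
information of the two states. Let $\chi_d$ be the part that can be kept in a
$d$-dimensional quantum memory with a classical record, so that $\chi_1$ is the
accessible information. We prove that
\begin{align}
\sup_{\chi_1\le a}\,(\chi-\chi_d)&\asymp
 a\left(\frac{\ln(1/a)}{d}+\ln\ln\frac1a\right), && d\ge1, \label{main1}\\
\inf_{\chi\ge\beta}\,\frac{\chi_d}{\chi}&\asymp
 \min\left\{1,\frac{d}{\ln\ln(1/\beta)}\right\}, && d\ge2, \label{main2}
\end{align}
where the implied constants are absolute. The second term in (\ref{main1}) is
independent of $d$, which answers the question of \cite{WCDHW26}. By
(\ref{main2}), a memory of any fixed size may keep an arbitrarily small fraction
of the information. On the other hand, the worst-case fraction for $d=1$ is of
order $1/\ln(1/\beta)$, so a single qubit improves exponentially on measurement.
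The orders for $d=1$ are essentially known, since nearly parallel pure states
exhibit them and a matching bound on $\chi$ is given in \cite{RFZ10}. To our
knowledge, the results for $d\ge2$ are new.

The achievability part uses a scheme that groups the eigenvalues of the average
state into levels. It stores one vector of a light level together with $d-1$
vectors taken from heavier levels. The converse part uses two families of
sources. For the first, compression is limited by low-rank approximation of a
Brownian covariance matrix. For the second, it is limited by the principal angles
between the subspace that the memory keeps and a family of random subspaces.

\section{Preliminaries}

\subsection{Notation}

All Hilbert spaces are finite dimensional, and information is measured in nats.
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_p$ for the
Schatten norms, and $\preceq$ for the positive semidefinite order. A subspace and
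its orthogonal projector are denoted by the same letter. The relation
$f\asymp g$ means that $f/g$ lies between two positive absolute constants. For
$p,q>0$, let $c(p,q)=(\ln p-\ln q)/(p-q)$, with $c(p,p)=1/p$. We have
\begin{equation}\label{cb}
c(p,q)\ge\frac{\ln(p/q)}{p}\ \text{ for all }p,q,\qquad
c(p,q)\le\frac{1+\ln(p/q)}{p}\ \text{ for }p\ge q .
\end{equation}

\subsection{System Model}

A \emph{source} is a pair of equiprobable states $\rho+\Delta$ and
$\rho-\Delta$ on a space $\mathcal H$. Its Holevo information is
\begin{equation}\label{chi}
\chi=\tfrac12 f(\rho+\Delta)+\tfrac12 f(\rho-\Delta)-f(\rho),\qquad
f(X)=\tr X\ln X .
\end{equation}
We restrict $\mathcal H$ to the support of $\rho$, which contains that of
$\Delta$. Positivity of the two states gives
$\|\rho^{-1/2}\Delta\rho^{-1/2}\|\le1$, and hence
\begin{equation}\label{pos}
\Delta\rho^{-1}\Delta\preceq\rho .
\end{equation}

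A \emph{$d$-compressor} is a finite family of operators
$A_z:\mathcal H\to\C^d$ with $\sum_zA_z^\dag A_z=I$. It maps a state $\sigma$ to
$\bigoplus_zA_z\sigma A_z^\dag$, where $z$ is the classical record. Let $\chi_d$
be the supremum of the output Holevo information over all $d$-compressors. Any
channel or instrument with a $d$-dimensional quantum output is a $d$-compressor
followed by a partial erasure of $z$. By data processing, it keeps at most
$\chi_d$.

\subsection{Definition of the Worst-Case Performance}

The worst-case loss and the worst-case retained fraction are
\[
\Lambda_d(a)=\sup\{\chi-\chi_d:\chi_1\le a\},\qquad
\Gamma_d(\beta)=\inf\{\chi_d/\chi:\chi\ge\beta\},
\]
where sources of all finite dimensions are allowed. Both functions are
nondecreasing in their arguments.

\subsection{Quadratic Bounds on the Holevo Information}

Let $p_i$ be the eigenvalues of $\rho$, and let $\Delta_{ij}$ be the entries of
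$\Delta$ in an eigenbasis of $\rho$. For $w\ge0$, let $T_w$ have entries
$\Delta_{ij}/(p_i+e^wp_j)$, so that
\begin{equation}\label{Tw}
\rho T_w+e^wT_w\rho=\Delta .
\end{equation}
Define
\[
S(w)=\tr T_w^\dag\Delta=\sum_{i,j}\frac{|\Delta_{ij}|^2}{p_i+e^wp_j},\qquad
s=2S(0),\qquad K=\sum_{i,j}c(p_i,p_j)|\Delta_{ij}|^2 .
\]
Here $s$ and $K$ are the symmetric logarithmic derivative and the
Bogoliubov--Kubo--Mori Fisher informations \cite{Petz96}. We will often use
\begin{equation}\label{smax}
\sum_{i,j}\frac{|\Delta_{ij}|^2}{\max\{p_i,p_j\}}\le s,\qquad
\sum_{p_j<p_i}\frac{|\Delta_{ij}|^2}{p_i}\le\frac s2 .
\end{equation}
In the formula $c(p,q)=\int_0^\infty[(1+x)(xp+q)]^{-1}dx$, the ranges $x<1$ and
$x>1$ are exchanged by interchanging $p$ and $q$. Substituting $x=e^{-w}$ in the
first range gives
\begin{equation}\label{Kint}
\frac K2=\int_0^\infty\frac{S(w)}{1+e^{-w}}\,dw .
\end{equation}
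The quantities $\chi$, $S$, $s$ and $K$ make sense without normalization, and
they are additive over direct sums. The following lemma is proved in Appendix A.

\begin{lemm}\label{L1}
Whenever $\rho\pm\Delta\succeq0$, we have
$K/2\le\chi\le\min\{K,\ K/2+24s\}$.
\end{lemm}

Now fix a compressor, and mark the quantities of its output with a prime. Let
$U:\mathcal H\to\bigoplus_z\C^d$ be the isometry with blocks $A_z$. Let $Z_w$ be
the block-diagonal operator $T_w'$, extended by zero outside the support of the
output. Put $\delta(w)=S(w)-S'(w)$. The first statement below is a form of the
standard proof that these quantities are monotone \cite{LR99}. Remainders of this
kind are used in \cite{CV20} to study stability of data processing.

\begin{lemm}\label{L2}
For every $w\ge0$,
\begin{equation}\label{def}
\delta(w)=\big\|\rho^{1/2}(U^\dag Z_w-T_wU^\dag)\big\|_2^2
+e^w\big\|(Z_wU-UT_w)\rho^{1/2}\big\|_2^2 .
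\end{equation}
Moreover,
\begin{equation}\label{conv}
\chi'\le\int_0^\infty S'(w)\,dw+24s,\qquad
\chi-\chi'\ge\frac12\int_0^\infty\delta(w)\,dw-24s,
\end{equation}
and the accessible information satisfies
\begin{equation}\label{acc}
s/2\le\chi_1\le s .
\end{equation}
\end{lemm}

\begin{IEEEproof}
Expand the right side of (\ref{def}). By (\ref{Tw}), the terms quadratic in $T_w$
sum to $S(w)$. Since $Z_w$ is block diagonal, the terms quadratic in $Z_w$ sum to
$S'(w)$. The cross terms sum to
\[
-2\,\mathrm{Re}\tr Z_w^\dag U(\rho T_w+e^wT_w\rho)U^\dag
=-2\,\mathrm{Re}\tr Z_w^\dag U\Delta U^\dag=-2S'(w).
\]
This proves (\ref{def}). In particular, $\delta\ge0$ and $s'\le s$. Lemma
\ref{L1} and (\ref{Kint}) now give (\ref{conv}).

For $d=1$, we have $\chi'\le K'=s'\le s$. Conversely, measure in an eigenbasis of
the Hermitian operator $T_0$, as in \cite{BC94}. An eigenvector $e$ with
eigenvalue $t$ satisfies
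$\langle e,\Delta e\rangle=2t\langle e,\rho e\rangle$. Thus
$K'=4\tr\rho T_0^2=s$, and $\chi'\ge s/2$.
\end{IEEEproof}

\section{Level-Splitting Compression}

\subsection{Motivations}

By (\ref{cb}), an entry $\Delta_{ij}$ with $p_i\gg p_j$ contributes about
$\ln(p_i/p_j)$ times more to $K$ than to $s$. A measurement keeps only the order
of $s$. The quantum memory should therefore hold the coherence between heavy and
light eigenvectors. The two play different roles. Sharing a light vector among
several outcomes divides its contribution among them. Sharing a heavy vector only
reduces the argument of the logarithm. We accordingly give almost all the weight
of each light vector to one outcome, and share the heavy vectors.

\subsection{Level Decomposition}

For an integer $\ell\ge0$, let $P_\ell$ be the spectral projector of $\rho$ on
$(e^{-\ell-1},e^{-\ell}]$, called \emph{level} $\ell$. Put $P_\ell=0$ for
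$\ell<0$. The weight of the coherence across $k\ge1$ levels is
\[
y_k=\sum_\ell\big\|\rho^{-1/2}P_{\ell-k}\Delta P_\ell\big\|_2^2 .
\]

\begin{lemm}\label{L3}
We have $\sum_ky_k\le s/2$. For every integer $\Omega\ge1$,
\begin{equation}\label{chiy}
\chi\le\sum_{k=1}^{\Omega}ky_k+25s+5\Omega e^{-\Omega}.
\end{equation}
\end{lemm}

\begin{IEEEproof}
The first claim follows from (\ref{smax}). If $p_i\ge p_j$ lie $k\ge0$ levels
apart, then $c(p_i,p_j)\le(k+2)/p_i$ by (\ref{cb}). Hence
$K/2\le\sum_kky_k+s$, and Lemma \ref{L1} gives $\chi\le\sum_kky_k+25s$. Each
pair $(i,j)$ counted in $y_k$ has $p_j\le e^{1-k}p_i$. By (\ref{pos}),
\[
y_k\le e^{1-k}\sum_{i,j}\frac{|\Delta_{ij}|^2}{p_j}
=e^{1-k}\tr\Delta\rho^{-1}\Delta\le e^{1-k}.
\]
Finally, $\sum_{k>\Omega}ke^{1-k}\le5\Omega e^{-\Omega}$.
\end{IEEEproof}

\subsection{The Compressor}

Choose disjoint nonempty intervals $J_1,\dots,J_m$ of positive integers, with
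$m\le d-1$. Put $w_r=\min J_r$ and $Y_r=\sum_{k\in J_r}y_k$. Choose also
$\eta_1,\dots,\eta_m>0$ with $\eta=\sum_r\eta_r<1$. For each level $\ell$, let
\[
\Pi_{\ell,r}=\sum_{k\in J_r}P_{\ell-k},\qquad
C_\ell=\rho^{-1/2}\Big(\sum_r\Pi_{\ell,r}\Big)\Delta P_\ell,\qquad
\theta_{\ell,r}=\eta_re^{w_r-\ell-2}.
\]
Take a singular value decomposition of $C_\ell$. It gives orthonormal vectors $u$
in level $\ell$, orthonormal vectors $v_u$, and numbers $g_u>0$ with
$C_\ell=\sum_u\sqrt{g_u}\,|v_u\rangle\langle u|$. For each such $u$, define
\[
f_{u,r}=\sqrt{\theta_{\ell,r}}\,\rho^{-1/2}\Pi_{\ell,r}v_u,\qquad
A_u=\sqrt{1-\eta}\,|0\rangle\langle u|+\sum_{r=1}^m|r\rangle\langle f_{u,r}| .
\]
Within level $\ell$,
\[
\sum_u|f_{u,r}\rangle\langle f_{u,r}|\preceq\theta_{\ell,r}\,\rho^{-1}\Pi_{\ell,r}
\preceq\eta_r\sum_{k\in J_r}e^{w_r-k-1}P_{\ell-k}.
\]
The sum of the right side over $\ell$ is at most $\eta_rI/(e-1)$. Hence
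$\sum_uA_u^\dag A_u\preceq I$, where $u$ now runs over all levels. Adding
operators of rank one completes the family to a $d$-compressor.

\subsection{Achievable Information}

\begin{theo}\label{T1}
For every source and every choice of parameters as above,
\begin{equation}\label{ach}
\chi_d\ge(1-\eta)\sum_{r=1}^mY_r\Big(w_r-3-2\ln\frac1{\eta_r}\Big).
\end{equation}
\end{theo}

\begin{IEEEproof}
Fix $u$ in level $\ell$, and put $y_{u,r}=g_u\|\Pi_{\ell,r}v_u\|^2$. Then
$\sum_ry_{u,r}=g_u$, and the sum of $y_{u,r}$ over all $u$ in all levels is
$Y_r$. The vectors $u,f_{u,1},\dots,f_{u,m}$ are supported on disjoint sets of
levels. Hence $A_u\rho A_u^\dag$ is diagonal, with entries
\[
q_0=(1-\eta)\langle u,\rho u\rangle\le e^{-\ell},\qquad
q_r=\theta_{\ell,r}\,y_{u,r}/g_u .
\]
The $(r,0)$ entry of $A_u\Delta A_u^\dag$ is
\[
\sqrt{(1-\eta)\theta_{\ell,r}}\;\langle\Pi_{\ell,r}v_u,C_\ell u\rangle
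=\sqrt{(1-\eta)\,q_r\,y_{u,r}} .
\]
Keep only the $(r,0)$ and $(0,r)$ terms of $K'$, and omit any $r$ with
$y_{u,r}=0$. By (\ref{cb}), this block contributes to $K'/2$ at least
\[
(1-\eta)\sum_ry_{u,r}\ln\frac{q_r}{q_0}
\ge(1-\eta)\sum_ry_{u,r}\Big(w_r-2+\ln\frac{\eta_ry_{u,r}}{g_u}\Big).
\]
Since $\ln x\le x$, we have
$y\ln(\eta_ry/g_u)\ge-2y\ln(1/\eta_r)-\eta_rg_u$ for $y>0$. Also
$\sum_r\eta_rg_u\le\sum_ry_{u,r}$. Summing over $u$ and using $\chi'\ge K'/2$
proves (\ref{ach}).
\end{IEEEproof}

\section{Converse Bounds}

In this section we construct two families of sources. In the first, one light
vector is coupled to many heavy levels. In the second, one heavy level of large
dimension is coupled to many light levels.

\subsection{Ladder Sources}

Let $\tau_b,\omega_b>0$ for $b=1,\dots,m$, and put $\tau=\sum_b\tau_b$. Assume
that
\begin{equation}\label{mass}
\tau\Big(1+\sum_be^{\omega_b}\Big)\le1 .
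\end{equation}
Let $u,v_0,v_1,\dots,v_m$ be an orthonormal basis. Let $\rho$ have eigenvalue
$\tau$ on $u$, eigenvalue $p_b=\tau e^{\omega_b}$ on $v_b$ for $b\ge1$, and the
remaining mass on $v_0$. Put
\[
\Delta=|\psi\rangle\langle u|+|u\rangle\langle\psi|,\qquad
\psi=\sum_{b=1}^m\sqrt{\tau_bp_b}\,v_b .
\]
Since $\langle\psi,\rho^{-1}\psi\rangle=\tau$, a Schur complement shows that
$\rho\pm\Delta\succeq0$. We call this a \emph{ladder source}. Let $B$ be the
positive semidefinite matrix
\[
B_{bb'}=\sqrt{\tau_b\tau_{b'}}\,\min\{\omega_b,\omega_{b'}\},
\]
with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, extended by zeros.

\begin{theo}\label{T2}
A ladder source satisfies $\chi_1\le4\tau$, $\chi\ge\tr B$, and
\[
\chi_d\le\lambda_1+\dots+\lambda_d+99\tau\qquad\text{for every }d .
\]
\end{theo}

\begin{IEEEproof}
Direct substitution gives $s\le4\tau$, and (\ref{cb}) gives
$K/2\ge\sum_b\tau_b\omega_b$. This proves the first two claims.

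Let $\sigma_b(w)=1/(1+e^{w-\omega_b})$, and let $t(w)\in\C^m$ have entries
$t_b(w)=\sqrt{\tau_b}\,\sigma_b(w)$. Then
$\sqrt{p_b}\,\langle v_b|T_w=t_b(w)\langle u|$. Fix a $d$-compressor, and put
$a_z=A_zu$, so that $\sum_z\|a_z\|^2=1$. Let $L_z\subset\C^m$ be the range of the
map
\[
\C^d\ni\phi\ \longmapsto\ \big(\sqrt{p_b}\,\langle A_zv_b,\phi\rangle\big)_{b=1}^m .
\]
This subspace has dimension at most $d$ and does not depend on $w$.

In the first term of (\ref{def}), keep the rows $v_1,\dots,v_m$. In each block
$z$ with $a_z\ne0$, apply these rows to the unit vector $a_z/\|a_z\|$. The result
is an element of $L_z$ minus $\|a_z\|\,t(w)$. Therefore
$\delta(w)\ge\sum_z\|a_z\|^2\|(I-L_z)t(w)\|^2$, that is,
\[
S'(w)\le S(w)-\|t(w)\|^2+\sum_z\|a_z\|^2\,\|L_zt(w)\|^2 .
\]
We have $S(w)\le\sum_b\tau_b(\sigma_b(w)+e^{-w})$ and
$\int_0^\infty\sigma_b(1-\sigma_b)\,dw\le1$. Hence
\begin{equation}\label{lad}
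\int_0^\infty S'(w)\,dw\le2\tau+\max_{\dim L\le d}\tr L\tilde B,\qquad
\tilde B=\int_0^\infty t(w)t(w)^\dag\,dw .
\end{equation}

Let $\xi$ be a standard logistic random variable. Then $t(w)=\mathbb E\,h(w-\xi)$,
where $h_b(w)=\sqrt{\tau_b}$ for $w<\omega_b$ and $h_b(w)=0$ otherwise. By
convexity,
\[
\tilde B\preceq\mathbb E\int_{-\xi}^\infty h(w)h(w)^\dag\,dw
\preceq B+\mathbb E[\max\{\xi,0\}]\;h(0)h(0)^\dag .
\]
The last term has trace $\tau\ln2\le\tau$. So the maximum in (\ref{lad}) is at
most $\lambda_1+\dots+\lambda_d+\tau$. The first inequality of (\ref{conv}), with
$24s\le96\tau$, completes the proof.
\end{IEEEproof}

\subsection{Incompressible Sources}

A ladder source fits in a memory of dimension $m+2$. To defeat every fixed
memory, we use subspaces in generic position. For subspaces $E$ and $F$, let
$N(F,E)$ be the number of eigenvalues of $EFE$ that exceed $1/4$. This is the
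number of principal angles below $60^\circ$. Separating the nearly parallel
principal directions from the others by a threshold is a device also used in
two-way relaying \cite{YYC12}. The next lemma says that no small subspace has many
such directions in total. It plays the role that expanders play in
\cite{WCDHW26}, and it is proved in Appendix B.

\begin{lemm}\label{L4}
Let $m\ge2$, and let $n$ be sufficiently large in terms of $m$. There are
subspaces $E_1,\dots,E_m\subset\C^n$ of dimension $n_1=\lfloor n/100\rfloor$ such
that every subspace $F\subset\C^n$ with $\dim F\le n/200$ satisfies
\[
\sum_{b=1}^mN(F,E_b)\le1000\ln(9m)\,\dim F .
\]
\end{lemm}

Let $\mathcal H=V_0\oplus V_1\oplus\dots\oplus V_m$, where $V_0=\C^n$ and
$\dim V_b=n_1$ for $b\ge1$. Let $W_b:V_b\to V_0$ be an isometry onto $E_b$,
extended by zero to $\mathcal H$. For $0<\tau\le m^{-m}/400$, define
\begin{equation}\label{src}
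\rho=p\sum_{b=0}^mm^{-b}V_b,\qquad
\Delta=x\sum_{b=1}^m(W_b+W_b^\dag),\qquad x^2=\frac{p\,\tau}{m\,n_1},
\end{equation}
where $p$ is fixed by $\tr\rho=1$. For large $n$ we have $pn_1\ge1/400$, so that
\[
x^2\sum_{b=1}^m\frac{W_bW_b^\dag}{p\,m^{-b}}
\preceq\frac{\tau m^m}{n_1}V_0\preceq pV_0 .
\]
By a Schur complement, $\rho\pm\Delta\succeq0$. Direct substitution gives
$s\le4\tau$.

\begin{theo}\label{T3}
There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$
and $0<\tau\le m^{-m}/400$, and let $n$ be sufficiently large in terms of $m$.
Then the source (\ref{src}) satisfies $\chi_1\le4\tau$ and
\[
\chi-\chi_d\ge\frac{\tau\ln m}{400}\qquad\text{for every }d\le n/200 .
\]
\end{theo}

The proof is given in Appendix C.

\begin{coro}\label{C1}
There are absolute constants $\varepsilon_0,\gamma_0>0$ such that the following
holds for all sufficiently large $D$. There are two states on $\C^D$ for which
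every channel with output dimension at most $\gamma_0D$ loses at least
$\varepsilon_0$ of the Holevo information. This remains true if an unlimited
classical record is also kept.
\end{coro}

\begin{IEEEproof}
Fix $m=m_0$ and $\tau=m^{-m}/400$. Take $n=\lfloor D/(m+1)\rfloor$, and embed the
source (\ref{src}) in $\C^D$. Theorem \ref{T3} applies with
$\gamma_0=1/(400(m+1))$.
\end{IEEEproof}

\begin{rema}
Corollary \ref{C1} rules out compression for a classical reference with two
values, the case left open in \cite{WCDHW26}. Our constants are very small, and
we have not tried to optimize them. The bounds of \cite{WCDHW26} for their
references also cover output dimensions between $\gamma_0D$ and $D$, which
Corollary \ref{C1} does not.
\end{rema}

\section{Worst-Case Analysis}

We now combine the scheme with the two converses. By monotonicity of $\Lambda_d$
and $\Gamma_d$, and the trivial bounds $\Lambda_d\le\ln2$ and $\Gamma_d\le1$, it
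suffices to prove the next two theorems for $a$ and $\beta$ below an absolute
constant. We assume this in both proofs.

\subsection{The Worst-Case Loss}

\begin{theo}\label{T4}
Uniformly in $d\ge1$ and $0<a\le e^{-e}$,
\[
\Lambda_d(a)\asymp a\left(\frac{\ln(1/a)}{d}+\ln\ln\frac1a\right).
\]
\end{theo}

\begin{IEEEproof}
We first prove the upper bound. Suppose that $\chi_1\le a$, so that $s\le2a$ by
(\ref{acc}). Put $\Omega=\lceil2\ln(1/a)\rceil$. Lemma \ref{L3} gives
\[
\sum_ky_k\le a,\qquad \chi\le\sum_{k\le\Omega}ky_k+51a .
\]
For $d=1$, this already yields $\chi-\chi_1\le(\Omega+51)a$. For $d\ge2$,
partition $\{1,\dots,\Omega\}$ into at most $\min\{d-1,\Omega\}$ intervals, each
with at most $\lceil\Omega/(d-1)\rceil$ elements. Take $\eta_r=\Omega^{-2}$. Then
$\eta w_r\le1$, and $k-w_r\le\Omega/(d-1)$ for $k\in J_r$. Theorem \ref{T1} gives
\[
\chi-\chi_d\le a\Big(\frac{\Omega}{d-1}+4\ln\Omega+55\Big).
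\]

For the lower bound, apply Theorem \ref{T3} with $\tau=a/4$ and
$m=\lfloor\sqrt{\ln(1/a)}\rfloor$. These parameters are admissible for small $a$,
and $n$ may be taken larger than $200d$. Thus, for every $d$,
\[
\Lambda_d(a)\ge\frac{a\ln m}{1600}\asymp a\ln\ln\frac1a .
\]

It remains to treat $d\le\ln(1/a)/\ln\ln(1/a)$. Take a ladder source with
\[
\tau=\frac a4,\qquad m=2d,\qquad\tau_b=\frac\tau m,\qquad
\omega_b=bh,\qquad h=\frac{\ln(1/a)}{4d}.
\]
Condition (\ref{mass}) holds because $e^{\omega_m}=a^{-1/2}$. The inverse of the
matrix $(\min\{b,b'\})$ is tridiagonal, with absolute row sums at most $4$. Hence
every eigenvalue of $B$ is at least $\tau h/(4m)$. By Theorem \ref{T2},
\[
\chi-\chi_d\ge\lambda_{d+1}+\dots+\lambda_{2d}-99\tau
\ge\frac a4\Big(\frac{\ln(1/a)}{32d}-99\Big).
\]
Since $\ln(1/a)/d\ge\ln\ln(1/a)$, this is at least $a\ln(1/a)/(256d)$ for small
$a$.
\end{IEEEproof}

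\begin{rema}
The worst-case loss decreases like $1/d$ until $d$ reaches the order of
$\ln(1/a)/\ln\ln(1/a)$. Beyond that point, additional quantum memory changes it
by at most a constant factor.
\end{rema}

\subsection{The Worst-Case Retained Fraction}

\begin{theo}\label{T5}
Uniformly in $d\ge2$ and $0<\beta\le e^{-e}$,
\[
\Gamma_1(\beta)\asymp\frac1{\ln(1/\beta)},\qquad
\Gamma_d(\beta)\asymp\min\left\{1,\frac{d}{\ln\ln(1/\beta)}\right\}.
\]
\end{theo}

\begin{IEEEproof}
Suppose that $\chi\ge\beta$, and put $\Omega=\lceil2\ln(1/\beta)\rceil$. The last
term of (\ref{chiy}) is at most $\chi/2$. Hence
\[
\chi\le2\sum_{k\le\Omega}ky_k+50s\le2(\Omega+50)\chi_1,
\]
which proves the lower bound on $\Gamma_1$. Separating the terms with $k<16$
gives also
\begin{equation}\label{star}
\chi\le2\Sigma+66s\le2\Sigma+132\chi_1,\qquad
\Sigma=\sum_{16\le k\le\Omega}ky_k .
\end{equation}

Let $d\ge2$. We select among dyadic ranges, as is done for classical quantizers
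in \cite{BNOP21}. The intervals $[2^j,2^{j+1})$ divide $\{16,\dots,\Omega\}$ into
$M\le\log_2\Omega$ parts. Choose the $\min\{d-1,M\}$ parts that contribute most
to $\Sigma$, and put $\eta_r=e^{-w_r/4}$. Then $\eta\le1/2$. For $k\in J_r$,
\[
w_r-3-2\ln(1/\eta_r)\ge w_r/4\ge k/8 .
\]
Theorem \ref{T1} gives $\chi_d\ge\frac1{16}\min\{1,(d-1)/M\}\,\Sigma$. Together
with (\ref{star}) and $\chi_d\ge\chi_1$, this yields
\[
\chi\le\Big(32\max\Big\{1,\frac M{d-1}\Big\}+132\Big)\chi_d ,
\]
which proves the lower bound on $\Gamma_d$.

For the upper bound, take a ladder source with
\[
m=\big\lfloor\log_4\big(\tfrac12\ln(1/\beta)\big)\big\rfloor,\qquad
\omega_b=4^b,\qquad\tau_b=4^{-b}\beta .
\]
Then $\tau\le\beta/3$ and $e^{\omega_m}\le\beta^{-1/2}$, so (\ref{mass}) holds.
We have $B_{bb'}=2^{-|b-b'|}\beta$, which gives $\tr B=m\beta$ and
$\|B\|\le3\beta$. By Theorem \ref{T2}, $\chi\ge m\beta$ and
$\chi_d\le(3d+33)\beta$. Thus $\Gamma_d(\beta)\le36d/m$.

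Finally, the ladder source with $m=1$, $\tau_1=\beta$ and
$\omega_1=\frac12\ln(1/\beta)$ has $\chi\ge\beta\omega_1\ge\beta$ and
$\chi_1\le4\beta$. Thus $\Gamma_1(\beta)\le8/\ln(1/\beta)$.
\end{IEEEproof}

\begin{coro}
For every $d$ and every $\varepsilon>0$, there are two distinct states for which
every $d$-compressor keeps less than a fraction $\varepsilon$ of the Holevo
information.
\end{coro}

\section{Conclusion}

We determined, up to absolute constants and for every memory dimension, the
worst-case loss and the worst-case retained fraction of the Holevo information of
two equiprobable quantum states. The loss contains a term that no bounded quantum
memory removes. Hence quantum information about one classical bit can be
incompressible. The sharp constants remain unknown, as does the largest loss that
can persist as $d\to\infty$. Our analysis also leaves open the dependence on a
nonuniform prior, and whether Corollary \ref{C1} holds for every $\gamma_0<1$.

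\appendices

\section{Proof of Lemma \ref{L1}}

Work on the support of $\rho$. For $\lambda>0$, put $R=(\rho+\lambda I)^{-1}$ and
$Y=R^{1/2}\Delta R^{1/2}$. Since $\rho\pm\Delta\succeq0$,
\begin{equation}\label{Ypm}
I\pm Y\succeq\lambda R\succ0 .
\end{equation}
Let $I_k=\int_0^\infty\tr Y^k\,d\lambda$ for even $k$, so that $I_2=K$. For
$|t|<1$, the function $g(t)=f(\rho+t\Delta)$ satisfies
\[
g''(t)=\int_0^\infty\tr\big[(\rho+t\Delta+\lambda I)^{-1}\Delta\big]^2d\lambda
=\int_0^\infty\tr Y^2(I+tY)^{-2}\,d\lambda .
\]
Taylor's formula gives $\chi=\frac12\int_0^1(1-t)\,[g''(t)+g''(-t)]\,dt$. Using
$\int_0^1(1-t)y^2(1+ty)^{-2}dt=y-\ln(1+y)$, we obtain
\[
\chi=-\frac12\int_0^\infty\tr\ln(I-Y^2)\,d\lambda=\sum_{j\ge1}\frac{I_{2j}}{2j}.
\]
The first term shows that $\chi\ge K/2$.

Next, $\frac{d}{d\lambda}\tr Y^k=-k\tr RY^k$. Integrate by parts, and evaluate
(\ref{Ypm}) on the eigenvectors of $Y$. This gives
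\[
\frac{I_{2j}}{2j}=\int_0^\infty\lambda\tr RY^{2j}\,d\lambda
\le\int_0^\infty\tr\,(I-|Y|)Y^{2j}\,d\lambda .
\]
Summing over $j\ge1$ gives $\chi\le K$. Summing over $j\ge2$ gives
$\chi\le K/2+I_4$. It remains to show that $I_4\le24s$.

Let $P$ be the spectral projector of $\rho$ on $(\lambda,\infty)$, and let
$Q=I-P$. Since $\|Y\|\le1$,
\begin{equation}\label{Y4}
\tr Y^4\le8\big(\|PYP\|_2^2+\|QYQ\|_2^2+2\tr(QYPYQ)^2\big).
\end{equation}
The $(i,j)$ entry of $PYP$ occurs only for $\lambda<\min\{p_i,p_j\}$, and its
squared modulus is at most $|\Delta_{ij}|^2/(p_ip_j)$. The $(i,j)$ entry of $QYQ$
occurs only for $\lambda\ge\max\{p_i,p_j\}$, and its squared modulus is at most
$|\Delta_{ij}|^2/\lambda^2$. By (\ref{smax}), each of the first two terms in
parentheses has integral at most $s$.

For the third term, put $G=Q\Delta P\rho^{-1}\Delta Q$. Then
$QYPYQ\preceq R^{1/2}GR^{1/2}$, and (\ref{pos}) gives $G\preceq Q\rho Q$. Hence
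\[
\tr(QYPYQ)^2\le\frac{\tr G^2}{\lambda^2}\le\frac{\tr G\rho}{\lambda^2}
=\frac1{\lambda^2}\sum_{p_j\le\lambda<p_i}\frac{p_j|\Delta_{ij}|^2}{p_i}.
\]
By (\ref{smax}), the integral of this expression is at most $s/2$. Integrating
(\ref{Y4}) gives $I_4\le24s$.

\section{Proof of Lemma \ref{L4}}

We use two standard facts. First, let $X$ be a $k\times l$ matrix with
independent standard real Gaussian entries. Each of the events
\[
\sigma_{\max}(X)>\sqrt k+\sqrt l+t,\qquad
\sigma_{\min}(X)<|\sqrt l-\sqrt k|-t
\]
has probability at most $e^{-t^2/2}$ \cite{DS01}. Second, a $1$-Lipschitz
function of a standard Gaussian vector exceeds a median by more than $t$ with
probability at most $e^{-t^2/2}$ \cite{Led01}.

Let $G_1,\dots,G_m$ be independent real $n_1\times n$ Gaussian matrices with
entries of variance $1/n$. Let $G$ be the matrix obtained by stacking them, and
let $E_b$ be the complex span of the rows of $G_b$. With probability tending to
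one as $n\to\infty$,
\begin{equation}\label{good}
\sigma_{\min}(G_b)\ge0.8\ \text{ for all }b,\qquad
\|G\|\le1.1+0.1\sqrt m\le\sqrt m .
\end{equation}

For a real $n\times k$ matrix $Q$ with orthonormal columns, where
$1\le k\le n/100$, define
\[
\Phi_Q^2=\sum_{b=1}^m\sum_i\max\{\sigma_i(G_bQ)-0.3,\,0\}^2 .
\]
Thus $\Phi_Q$ is the Frobenius distance from $(G_bQ)_b$ to the set of tuples whose
members have operator norm at most $0.3$. In particular, $\Phi_Q$ is a
$1$-Lipschitz function of $G$, and
$|\Phi_Q-\Phi_{Q'}|\le\|G\|\,\|Q-Q'\|_2$. By the first fact,
$\Pr\{\Phi_Q>0\}\le me^{-n/200}\le1/2$ for large $n$. By the second,
\[
\Pr\{\Phi_Q^2>2k\ln(9m)\}\le(9m)^{-nk}.
\]

The matrices $Q$ lie in a Frobenius ball of radius $\sqrt k$ in
$\mathbb R^{nk}$. They therefore have a $\sqrt{k/m}$-net, consisting of such
matrices, of size at most $(3\sqrt m)^{nk}=(9m)^{nk/2}$. Take a union bound over
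the nets for all $k$. With probability tending to one, (\ref{good}) holds and
every $Q$ satisfies
\[
\Phi_Q^2\le\big(\sqrt{2k\ln(9m)}+\sqrt k\big)^2\le5k\ln(9m).
\]

Fix such an outcome, and let $F_Q$ be the complex span of the columns of $Q$. By
(\ref{good}), $E_b\preceq G_b^TG_b/0.64$. Hence $N(F_Q,E_b)$ is at most the
number of singular values of $G_bQ$ that exceed $0.4$. It follows that
\[
\sum_bN(F_Q,E_b)\le100\,\Phi_Q^2\le500k\ln(9m).
\]
A nonzero complex subspace $F$ with $\dim F\le n/200$ is contained in some $F_Q$
with $k\le2\dim F$. Since $N(F,E_b)$ is monotone in $F$, the lemma follows.

\section{Proof of Theorem \ref{T3}}

The bound on $\chi_1$ follows from (\ref{acc}) and $s\le4\tau$. Fix a
$d$-compressor with $d\le n/200$. Let $A_{z,b}$ and $U_b$ be the restrictions of
$A_z$ and $U$ to $V_b$. Put $\mu=m^{-1/2}$. For $1\le b\le m$, define
\[
M_b=\sum_z\ \inf_{Z\in\C^{d\times d}}\Big(\|A_{z,0}^\dag Z-W_bA_{z,b}^\dag\|_2^2
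+\mu\,\|ZA_{z,b}-A_{z,0}W_b\|_2^2\Big).
\]
This measures how badly an operator on the memory imitates $W_b$. We first show
that $M_b$ is large on average. We then show that it is controlled by $\delta$.

\begin{lemm}\label{L5}
If $m$ exceeds an absolute constant, then $\sum_bM_b\ge mn_1/6$.
\end{lemm}

\begin{IEEEproof}
Fix $z$, and write $A=A_{z,0}$ and $H=A^\dag A$. For $\lambda>0$, let $F_\lambda$
be the spectral projector of $H$ on $(\lambda,\infty)$. Its rank is at most $d$.
Fix $b$, and take a singular value decomposition
$A_{z,b}=\sum_k\alpha_k|e_k\rangle\langle\xi_k|$ with $\alpha_k>0$. The vectors
$\zeta_k=W_b\xi_k$ are orthonormal and lie in $E_b$. Put
$\lambda_k=\mu\alpha_k^2/8$. Call $k$ \emph{aligned} if
$\|F_{\lambda_k}\zeta_k\|^2>1/2$.

For any $Z$, the expression minimized in $M_b$ is at least
$\sum_k(\|\phi_k\|^2+\mu\|\psi_k\|^2)$, where
\[
\phi_k=A^\dag Ze_k-\alpha_k\zeta_k,\qquad\psi_k=\alpha_kZe_k-A\zeta_k .
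\]
These vectors satisfy $A^\dag\psi_k-\alpha_k\phi_k=(\alpha_k^2I-H)\zeta_k$.
Apply $Q=I-F_{\lambda_k}$ to this identity. Using
$\|QA^\dag\|\le\sqrt{\lambda_k}$ and $\lambda_k\le\alpha_k^2/8$, we obtain
\[
\tfrac78\,\alpha_k\|Q\zeta_k\|\le\|\phi_k\|+\sqrt{\mu/8}\,\|\psi_k\|
\le\sqrt{9/8}\,\big(\|\phi_k\|^2+\mu\|\psi_k\|^2\big)^{1/2}.
\]
Thus every index that is not aligned contributes at least
$49\alpha_k^2/144\ge\alpha_k^2/3$.

We now bound the weight of the aligned indices. Let $\nu_b(\lambda)$ be the number
of aligned $k$ with $\lambda_k>\lambda$. Each of them has
$\|F_\lambda\zeta_k\|^2>1/2$. The operator $E_bF_\lambda E_b$ is at most $I/4$
plus a projector of rank $N(F_\lambda,E_b)$. Summing over these orthonormal
vectors gives
\[
\nu_b(\lambda)/2\le\nu_b(\lambda)/4+N(F_\lambda,E_b),
\]
so $\nu_b(\lambda)\le4N(F_\lambda,E_b)$. By Lemma \ref{L4},
\[
\sum_b\sum_{k\text{ aligned}}\alpha_k^2
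=\frac8\mu\sum_b\int_0^\infty\nu_b(\lambda)\,d\lambda
\le\frac{32000\ln(9m)}{\mu}\int_0^\infty\dim F_\lambda\,d\lambda .
\]
The last integral equals $\tr H$, whose sum over $z$ is $n$. The sum of all
$\alpha_k^2$ over $z$, $b$ and $k$ is $mn_1$. Therefore
\[
\sum_bM_b\ge\tfrac13\big(mn_1-32000\,n\sqrt m\,\ln(9m)\big).
\]
Since $n\le200n_1$, this is at least $mn_1/6$ for large $m$.
\end{IEEEproof}

Put $h=\ln m$. Fix $b\ge1$ and $t\in[h/4,h/2]$, and let
\[
w=bh-t,\qquad \bar w=w+3h/4 .
\]
For $1\le j\le m$, the block of $T_w-T_{\bar w}$ from $V_j$ to $V_0$ is
$(x/p)\kappa_jW_j$, where
\[
\kappa_j=\frac1{1+e^{w-jh}}-\frac1{1+e^{\bar w-jh}} .
\]
Apart from these, its only nonzero blocks go from $V_0$ to the $V_j$. We have
$\kappa_b\ge1-2m^{-1/4}$, and $0\le\kappa_j\le m^{1/2-|j-b|}$ for $j\ne b$. For
large $m$, this gives
\begin{equation}\label{kap}
\kappa_b^2\ge\frac12,\qquad\sum_{j\ne b}\kappa_j^2\le\frac4m .
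\end{equation}

Let $Z=Z_w-Z_{\bar w}$ and $T=T_w-T_{\bar w}$. Since $e^w\le e^{\bar w}$, identity
(\ref{def}) and the triangle inequality give
\[
\Big(\|\rho^{1/2}(U^\dag Z-TU^\dag)\|_2^2
+e^w\|(ZU-UT)\rho^{1/2}\|_2^2\Big)^{1/2}
\le\sqrt{\delta(w)}+\sqrt{\delta(\bar w)} .
\]
Keep only the rows in $V_0$ in the first term, and only the columns in $V_b$ in
the second. Since $e^wm^{-b}\ge\mu$, the expression in parentheses is at least
\[
p\,\Big\|U_0^\dag Z-\frac xp\sum_j\kappa_jW_jU_j^\dag\Big\|_2^2
+p\mu\,\Big\|ZU_b-\frac xp\kappa_bU_0W_b\Big\|_2^2 .
\]
The $U_j$ are isometries with orthogonal ranges. By (\ref{src}) and (\ref{kap}),
\[
p\,\Big\|\frac xp\sum_{j\ne b}\kappa_jW_jU_j^\dag\Big\|_2^2
=\frac{x^2n_1}{p}\sum_{j\ne b}\kappa_j^2\le\frac{4\tau}{m^2}.
\]
Remove these terms by the triangle inequality. As $Z$ is block diagonal, what
remains is at least $(x^2/p)\kappa_b^2M_b$. Hence
\[
\frac{\tau}{2mn_1}M_b\le3\Big(\delta(w)+\delta(\bar w)+\frac{4\tau}{m^2}\Big).
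\]
Summing over $b$ and applying Lemma \ref{L5}, we obtain for large $m$
\[
\sum_{b=1}^m\big[\delta(bh-t)+\delta(bh-t+3h/4)\big]
\ge\frac{\tau}{36}-\frac{4\tau}{m}\ge\frac{\tau}{40}.
\]

Integrate over $t\in[h/4,h/2]$. The arguments of $\delta$ run through $2m$
intervals in $[0,\infty)$ with disjoint interiors, so
$\int_0^\infty\delta(w)\,dw\ge\tau h/160$. The second inequality of (\ref{conv})
now gives
\[
\chi-\chi'\ge\frac{\tau\ln m}{320}-96\tau\ge\frac{\tau\ln m}{400}
\]
once $m$ exceeds an absolute constant. The compressor was arbitrary, so Theorem
\ref{T3} follows.

\end{document}
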